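\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MCRA}{\textsc{MinRange}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathit{cost}}

\title{A Simple $(1.5-\epsilon)$-Approximation for the\\
Minimum Cost Range Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing transmission ranges of minimum sum that make
a set of radio stations strongly connected. Carmi and Chaitman-Yerushalmi proved
that in Euclidean space of any dimension this problem has a polynomial-time
$(1.5-\epsilon)$-approximation, with $\epsilon=5/10^5$.
We give a short, self-contained proof of their theorem.
Our algorithm returns the best of three solutions. Two are hub solutions, and
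the third is found by a single shortest path computation. The analysis adds up
one linear inequality for each of them.
It yields $\epsilon=1/66$ and a running time of $O(n^2)$, and it is valid in
every metric space.
\end{abstract}


\section{Introduction}\label{sec:intro}

A station of a wireless ad-hoc network is heard only within its transmission
range, and it relies on other stations to relay its messages farther. Large
ranges consume power, so one looks for the cheapest ranges that still let every
station reach every other.

Let $S$ be a set of $n\ge 2$ points, and write $|uv|$ for the distance between
$u$ and $v$. A \emph{range assignment} $\rho:S\to[0,\infty)$ defines a directed
\emph{communication graph} $G_\rho$ on $S$, in which $(u,v)$ is an edge whenever
$|uv|\le\rho(u)$. We call $\rho$ \emph{valid} when $G_\rho$ is strongly
connected. The \textsc{Minimum Cost Range Assignment} (\MCRA) problem asks for a
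valid assignment that minimizes $\cost(\rho)=\sum_{u\in S}\rho(u)^\alpha$, where
$\alpha\ge1$ is fixed.

For points on a line, Kirousis et al.~\cite{KKKP} solved the problem exactly in
$O(n^4)$ time. This was reduced to $O(n^3)$ by Das et al.~\cite{DGN} and to
$O(n^2)$ by Carmi and Chaitman-Yerushalmi~\cite{CC}. In $\mathbb{R}^d$ with
$d\ge2$ the problem is $NP$-hard~\cite{KKKP,CPS}, even for
$\alpha=1$~\cite{Fuchs}. For arbitrary symmetric costs, Chen and Huang~\cite{CH}
obtained a $2$-approximation from a minimum spanning tree, and
Calinescu~\cite{Cal} improved the ratio to $1.85$.

This paper is about the case $\alpha=1$. Here the \emph{Hub} algorithm has ratio
$1.5$. It is attributed in~\cite{CC} to Calinescu, Wan and Zaragoza, and was
analyzed by Amb\"uhl et al.~\cite{ACPRS}. The main theorem of~\cite{CC}
(Theorem~13 of the arXiv version) goes below this bound: for every $d\ge2$, a
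$(1.5-\epsilon)$-approximation with $\epsilon=5/10^5$ can be computed in
polynomial time. We know of no other proof of it. The algorithm of~\cite{CC}
enumerates an edge and four points on a longest path of the minimum spanning
tree and flattens two sub-paths. It then runs the exact one-dimensional
algorithm under an auxiliary distance function and transforms the result into a
valid assignment. The analysis distinguishes cases according to the stretch of
sub-paths.

We replace all of these steps by one shortest path computation, and obtain the
ratio $49/33=1.5-1/66$ in any metric space (Theorem~\ref{thm:main}). The proof
needs no case analysis and does not use the one-dimensional problem.


\section{The \MCRA\ Problem in Higher Dimensions}\label{sec:main}

From now on $\alpha=1$, and $S$ is an arbitrary finite metric space. We write
$w(\cdot)$ for total length. To \emph{add} an edge $(u,v)$ to an assignment is
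to raise the range of $u$ to $|uv|$, if it is smaller. This increases the cost
by at most $|uv|$.

\subsection{Our Approach}\label{sec:approach}

Directing a minimum spanning tree towards a hub costs the weight of the tree,
and the hub then needs a range of at most about half that weight. This is close
to $1.5$ times the optimum only if the tree is nearly a path, short edges cannot
shorten this path by much, and the optimum barely exceeds the weight of the
tree. In that situation we direct the whole path from one end to the other and
buy a cheapest way back, paying only for the increase in each range. We show
that the way back is cheap by imitating the optimal assignment: almost all of
the range it uses is already available at nearby points of the directed path.

The idea of first disposing of the instances that are far from a path is taken
from~\cite{CC}. So is Solution~(ii) below, up to a change of presentation. The
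bound for Solution~(i) and the lower bound on the optimum are essentially those
of~\cite{CH,ACPRS}, and we reprove them. Our contribution is Solution~(iii) and
its analysis, which are built from familiar tools. Doubling the tree edges
outside a path is standard for the path version of the traveling salesman
problem. Paying only for an increase in range is the incremental cost
of~\cite{WNE}. Tree edges are covered by edges of the optimum in~\cite{Cal} as
well. The exchange of spanning tree edges and the splitting of a minimal
interval cover into two disjoint families are folklore.

\subsection{The Approximation Algorithm}\label{sec:alg}

Let $T$ be a minimum spanning tree of $S$ and let $W=w(T)$. Let $P$ be a path of
maximum length in $T$, with endpoints $a$ and $b$. Walk along $P$ from $a$ to
$b$, making a depth-first tour of every subtree that hangs off $P$ on the way.
This gives a walk $Q=(v_0,\dots,v_m)$ from $v_0=a$ to $v_m=b$ that visits all
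of $S$. It uses the edges of $P$ once and the other edges of $T$ twice, so its
length is
\[
  L=2W-w(P).
\]
We call the directed edge $(v_{i-1},v_i)$ the $i$-th \emph{step} of $Q$.

The algorithm builds the following three assignments, each starting from zero
ranges, and outputs the cheapest.

\medskip\noindent
\underline{Solution} (i), the Hub algorithm.
Choose $h\in S$ minimizing $\max_{v\in S}|hv|$. Add the edges of $T$, directed
towards $h$, and give $h$ the range $\max_{v\in S}|hv|$.

\medskip\noindent
\underline{Solution} (ii).
Choose a point $v_k$ minimizing $\max\{|v_ka|,|v_kb|\}$, and let $R$ be this
minimum. Add the first $k$ steps of $Q$ and the reverses of the remaining steps.
Raise the range of $v_k$ to at least $R$.

\medskip\noindent
\underline{Solution} (iii).
Add all the steps of $Q$, and let $p(u)$ be the resulting range of $u$. Define
the \emph{price} of an ordered pair $(u,v)$ of points as
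\[
  \max\{0,\ |uv|-p(u)\}.
\]
In the complete directed graph on $S$, find a simple path from $b$ to $a$ of
minimum total price, and add its edges. Let $D$ be its price.

\paragraph*{Complexity.}
The tree $T$ is found by Prim's algorithm and the path in Solution~(iii) by
Dijkstra's algorithm. These, and all the other parts of the algorithm, take
$O(n^2)$ arithmetic operations and distance evaluations.

\subsection{The Validity of the Output}\label{sec:validity}

In Solution~(i), every point reaches $h$ along $T$, and $h$ reaches every point
directly. In Solution~(ii), $v_k$ reaches both $a$ and $b$, and every point lies
on the directed walk from $a$ to $v_k$ or on the one from $b$ to $v_k$. In
Solution~(iii), the walk $Q$ followed by the path from $b$ to $a$ is a closed
directed walk through all of $S$. Hence all three solutions are valid.

\subsection{The Approximation Ratio}\label{sec:ratio}

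Denote the costs of the three solutions by $C_1$, $C_2$ and $C_3$. Fix an
optimal assignment $\rho^*$, let $\OPT$ be its cost, and let
$\mu=\max_{u\in S}\rho^*(u)$.

\begin{lemma}\label{lem:lower}
We have $W+\mu\le\OPT$, and every edge of $T$ has length at most $\mu$.
\end{lemma}
\begin{proof}
For any point $z$, the graph $G_{\rho^*}$ contains a spanning tree directed
towards $z$. Each point $u\ne z$ has one outgoing edge in this tree, of length
at most $\rho^*(u)$, so $W\le\OPT-\rho^*(z)$. Taking $\rho^*(z)=\mu$ proves the
first claim. Next, an edge $e$ of $T$ is a shortest edge between the two
components of $T-e$. Some edge of $G_{\rho^*}$ joins these components, and its
length is at most $\mu$.
\end{proof}

\begin{observation}\label{obs:mid}
Consider a walk from $a$ to $b$ of length $\lambda$ whose edges have length at
most $\mu$. Some vertex splits it into two parts of length at most
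$(\lambda+\mu)/2$ each. Consequently, $\lambda\ge 2R-\mu$.
\end{observation}
\begin{proof}
Measured along the walk, some vertex is within $\mu/2$ of the midpoint. This
vertex is at distance at most $(\lambda+\mu)/2$ from both $a$ and $b$, so
$R\le(\lambda+\mu)/2$.
\end{proof}

\noindent
\textbf{Approximation bound for Solution (i).}\ \
Split $P$ at a vertex $z$ as in Observation~\ref{obs:mid}. For any $v\in S$, the
path in $T$ from $z$ to $v$ meets one of the two parts only at $z$. Together
they form a path in $T$, so by the maximality of $P$ the path from $z$ to $v$ is
no longer than the other part. Thus $\max_v|zv|\le(w(P)+\mu)/2$, and since
$w(P)=2W-L$,
\begin{equation}\label{eq:one}
  C_1\ \le\ W+\frac{w(P)+\mu}{2}\ =\ 2W-\frac L2+\frac\mu2 .
\end{equation}

\noindent
\textbf{Approximation bound for Solution (ii).}\ \
Each step of $Q$ is added in one direction only, so
\begin{equation}\label{eq:two}
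  C_2\ \le\ L+R .
\end{equation}

\noindent
\textbf{Approximation bound for Solution (iii).}\ \
The steps of $Q$ cost at most $L$, and the path from $b$ to $a$ increases the
cost by its price. Hence $C_3\le L+D$, and it remains to bound $D$.

Fix a spanning tree $A$ of $G_{\rho^*}$ directed towards $b$, and let $(u,u^+)$
be its edge leaving $u\ne b$. Then $|uu^+|\le\rho^*(u)$ and $w(A)\le\OPT$. For
each point $u$ fix one index $i(u)$ with $v_{i(u)}=u$, taking $i(a)=0$ and
$i(b)=m$. Call $u\neq b$ \emph{forward} if $i(u)<i(u^+)$. For a forward point
$u$, let $Q_u$ be the sub-walk of $Q$ from index $i(u)$ to index $i(u^+)$. Let
$\ell_u$ be the length of $Q_u$, and let $\beta_u$ be the length of its longest
step.

\begin{lemma}\label{lem:cover}
There is a set $U$ of forward points such that
\begin{enumerate}[(a)]
\item $\sum_{u\in U}\ell_u\ge L$;
\item $\sum_{u\in U}(\ell_u-|uu^+|)\le 2(L-2R+\mu)$;
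\item $\sum_{u\in U}(|uu^+|-\beta_u)\le\OPT-W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path in $A$ from $a$ to $b$ starts at index $0$ and ends at index $m$. For
each $1\le j\le m$ it therefore has an edge $(u,u^+)$ with $i(u)<j\le i(u^+)$.
So the sub-walks $Q_u$ cover all the steps of $Q$. Let $U$ be an
inclusion-minimal set of forward points whose sub-walks cover all the steps.
Then (a) holds.

For (b), view these sub-walks as intervals of steps. By minimality none contains
another, so sorting them by first step also sorts them by last step. In this
order the $j$-th and the $(j+2)$-th intervals share no step, since otherwise
their union would contain the $(j+1)$-th. Taking the odd and the even positions
thus splits $U$ into two classes, each with pairwise step-disjoint sub-walks.
Let $U'$ be either class, and replace $Q_u$ in $Q$ by the single edge $(u,u^+)$
for all $u\in U'$. The result is a walk from $a$ to $b$ whose edges have length
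at most $\mu$. By Observation~\ref{obs:mid},
\[
  L-\sum_{u\in U'}(\ell_u-|uu^+|)\ \ge\ 2R-\mu .
\]
Adding this inequality over the two classes gives (b).

For (c), regard $A$ as an undirected tree and process the points $u\in U$ one at
a time. Delete the edge $uu^+$, which is still present because distinct points
give distinct edges of $A$. The walk $Q_u$ leads from $u$ to $u^+$, so one of
its steps joins the two resulting components. Insert that step. We again have a
spanning tree, and its weight has changed by at most $\beta_u-|uu^+|$. The final
tree has weight at least $W$, so
$W\le w(A)+\sum_{u\in U}(\beta_u-|uu^+|)$. As $w(A)\le\OPT$, this proves (c).
\end{proof}

\begin{lemma}\label{lem:imitate}
$D\le\OPT+\sum_{u\in U}(\ell_u-2\beta_u)$.
\end{lemma}
\begin{proof}
Set $\gamma(u)=\rho^*(u)+\ell_u-2\beta_u$ for $u\in U$, and
$\gamma(u)=\rho^*(u)$ for $u\notin U$. We claim that $\gamma(u)\ge0$ for all
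$u$, and that for every edge $(u,v)$ of $G_{\rho^*}$ there is a walk from $u$ to
$v$ of price at most $\gamma(u)$. For $u\notin U$, the edge itself is such a
walk.

Let $u\in U$, and let $(x,y)$ be a longest step of $Q_u$. The other steps of
$Q_u$ lead from $u$ to $x$ and from $y$ to $u^+$, so
$|ux|+|yu^+|\le\ell_u-\beta_u$. Hence
\[
  \beta_u=|xy|\ \le\ |xu|+|uu^+|+|u^+y|\ \le\ \rho^*(u)+\ell_u-\beta_u ,
\]
which says that $\gamma(u)\ge0$. Now follow $Q_u$ from $u$ to $x$, and then go
directly to $v$. The steps of $Q$ have price zero. Since $p(x)\ge\beta_u$,
\[
  |xv|-p(x)\ \le\ |xu|+|uv|-\beta_u
  \ \le\ (\ell_u-\beta_u)+\rho^*(u)-\beta_u\ =\ \gamma(u),
\]
so the last move has price at most $\gamma(u)$. This proves the claim.

Take a simple path from $b$ to $a$ in $G_{\rho^*}$, and replace each of its
edges by the walk from the claim. The path leaves each point at most once and
$\gamma$ is nonnegative, so the resulting walk has price at most
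$\sum_{u\in S}\gamma(u)=\OPT+\sum_{u\in U}(\ell_u-2\beta_u)$. It contains a
simple path from $b$ to $a$ of no greater price.
\end{proof}

Write $\ell_u-2\beta_u=2(\ell_u-|uu^+|)+2(|uu^+|-\beta_u)-\ell_u$ and sum over
$U$. Lemmas~\ref{lem:cover} and~\ref{lem:imitate} then give
\begin{equation}\label{eq:three}
  C_3\ \le\ L+D\ \le\ \OPT+4(L-2R+\mu)+2(\OPT-W).
\end{equation}
A weighted average of the three bounds finishes the proof.

\begin{theorem}\label{thm:main}
For $\alpha=1$ and any set $S$ of $n$ points in a metric space, a valid range
assignment of cost at most $\frac{49}{33}\OPT=(1.5-\frac1{66})\OPT$ can be
computed with $O(n^2)$ arithmetic operations and distance evaluations. In
particular, for every $d\ge2$, the \MCRA\ problem in $\mathbb{R}^d$ with
$\alpha=1$ has a polynomial-time $(1.5-\epsilon)$-approximation with
$\epsilon=5/10^5$.
\end{theorem}
\begin{proof}
Validity and running time were shown above. Add $24$ times~\eqref{eq:one},
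$8$ times~\eqref{eq:two}, and~\eqref{eq:three}. The terms in $L$ and $R$ cancel:
\begin{align*}
  33\min\{C_1,C_2,C_3\}
  &\le(48W-12L+12\mu)+(8L+8R)+(3\,\OPT-2W+4L-8R+4\mu)\\
  &=3\,\OPT+46W+16\mu\ \le\ 49\,\OPT ,
\end{align*}
where the last inequality is by Lemma~\ref{lem:lower}.
\end{proof}

Exact arithmetic with square roots is not needed for points with rational
coordinates. Round every distance up to a multiple of $\delta/100$, where
$\delta>0$ is a rational lower bound on the distances between distinct points.
This preserves the triangle inequality and increases $\OPT$ by a factor of at
most $1.01$. An assignment that is valid for the rounded distances is valid for
the original ones, and $1.01\cdot\frac{49}{33}<1.5-5/10^5$.


\end{document}
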